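# Minimizing plane curves and reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the total Milnor number of the branch curve of a Galois covering of the plane with ramification index two. We show that the bound is attained precisely by pull-backs of discriminants of certain finite reflection groups. We classify these curves in all degrees and compute their fundamental groups.

## 1. Introduction

### 1.1. The subject

Zariski [Z1] asked which coverings of the complex plane $\mathbb P^2$ are branched along a given curve $B$. His basic example is the six cuspidal sextic $f_2^3+f_3^2=0$. It carries an $S_3$-covering, and the group $\pi_1(\mathbb P^2\smallsetminus B)$ is infinite. Sextics with such an equation are said to be of *torus type*. They can be recognized topologically by means of $K3$-surfaces [D2]. In [D1], Degtyarev computes the groups of the sextics that have an $\mathbf E_6$ point and the largest possible total Milnor number $\mu(B)$. His results support his conjecture that torus type is the only source of infinite groups among irreducible sextics with simple singularities.

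In this paper we ask what replaces torus type for other degrees and other coverings. We work at the opposite end of the range of $\mu(B)$. A covering forces $\mu(B)$ to be large, and we prove that the resulting bound is attained only if the equation of $B$ is a discriminant. The degree and the singularities of $B$ are arbitrary.

Let $B$ be a reduced curve of degree $d$. An *involutive covering* is a finite Galois covering $\pi\colon Y\to\mathbb P^2$, with $Y$ normal and connected, that has ramification index two along each component of $B$ and is unramified elsewhere. Let $G$ be its group, and let $c\subset G$ be the set of images of the meridians of $B$. This set generates $G$ and splits into conjugacy classes $c_1,\dots,c_r$ of involutions. Put $n_j=|c_j|$, and let $d_j$ be the total degree of the components of $B$ whose meridians map to $c_j$.

Next, let $W\subset GL(V)$ be a finite complex reflection group without fixed vectors. We call $W$ *admissible* if all its reflections have order two and the pointwise stabilizer of the intersection of any two mirrors is generated by two reflections. By the Shephard–Todd classification [LT], the admissible groups are the products of finite Coxeter groups, groups $G(p,p,\ell)$, and the groups $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$, $G_{34}$.

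A *weight* $e$ assigns a rational number $e_a>0$ to each irreducible summand $V_a\subset V$, subject to the condition
$$\varepsilon:=\bigoplus\nolimits_a\exp(2\pi ie_a)\,\mathrm{id}_{V_a}\in W.$$
Give the linear forms on $V_a$ degree $e_a$. The basic invariants $p_1,\dots,p_\ell$ of $W$, which identify $V/W$ with $\mathbb C^\ell$, then have integral degrees $k_1,\dots,k_\ell$. The square of the product of the equations of the mirrors is a polynomial $\Delta(p_1,\dots,p_\ell)$, the *discriminant*.

Let $F=(f_1,\dots,f_\ell)\colon\mathbb C^3\to V/W$ be given by forms of degrees $k_i$. We call $F$ *transversal* if, outside the origin, it is transversal to the strata of $V/W$ by stabilizer type. In this case
$$B_F=\{\Delta(f_1,\dots,f_\ell)=0\}$$
is called a *curve of type* $(W,e)$. Zariski's sextic is of type $(S_3,1)$.

### 1.2. Results

The principal result is Theorem 1.2.2.

**Theorem 1.2.1.** *For any involutive covering branched along $B$, one has*
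$$2\mu(B)\ \ge\ d^2-\sum_{j=1}^r\frac{d_j^2}{n_j}.$$

If equality holds, we call both the covering and the curve *minimizing*.

**Theorem 1.2.2.** *An involutive covering is minimizing if and only if the following two conditions hold.*

1. *$B=B_F$ is a curve of type $(W,e)$ for an admissible group $W$ and a weight $e$.*
2. *$G=W/C$, and the covering is induced from $V\to V/W$ by $F$. Here $C\ni\varepsilon$ is a central subgroup such that the reflections of $W$ have distinct nontrivial images in $W/C$.*

Let $\operatorname{Br}(W)=\pi_1(\mathbb C^\ell\smallsetminus\{\Delta=0\})$ be the braid group of $W$. For a Coxeter group, this is the Artin group. The path $t\mapsto\sum_a\exp(2\pi ie_at)v_a$, $0\le t\le1$, starting at a generic vector $\sum v_a$, defines a central element $\beta_e\in\operatorname{Br}(W)$.

**Theorem 1.2.3.** *For each admissible group $W$ and weight $e$, the curves of type $(W,e)$ form a nonempty irreducible equisingular family. They have singular points of type $\mathbf A$ only, and*
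$$\pi_1(\mathbb P^2\smallsetminus B_F)=\operatorname{Br}(W)/\langle\beta_e\rangle .$$

For an irreducible curve, with $n=|c|$, the bound reads
$$\mu(B)\ge\frac{d^2}{2}\Bigl(1-\frac1n\Bigr).$$

**Corollary 1.2.4.** *The equisingular deformation classes of singular irreducible minimizing curves are in one-to-one correspondence with the pairs $(W,k)$, where $k\ge1$ is an integer and $W$ is one of the following groups:*

- *$S_\ell$ with $\ell\ge3$, in its standard representation;*
- *$G(p,p,2)$ with $p\ge5$ odd;*
- *$G(p,p,\ell)$ with $p\ge2$, $\ell\ge3$, $(p,\ell)\ne(2,3)$;*
- *the ten groups in Table 1.*

*The weight is $e=k/|Z(W)|$, where $Z(W)$ is the center, and the degree is $2ne$. The fundamental group of each of these curves has a subgroup of finite index that maps onto a nonabelian free group.*

For example, suppose that an irreducible curve has a covering with dihedral group of order $2p$, $p$ odd. Then $\mu(B)\ge(1-1/p)d^2/2$, and equality forces an equation of the form $f^p+g^2=0$. For a covering with group $S_\ell$ whose meridians are transpositions, equality forces $B$ to be the discriminant of a polynomial $z^\ell+f_2z^{\ell-2}+\dots+f_\ell$. For a group that is not a central quotient of an admissible group, equality never holds.

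There is a Euclidean counterpart of these statements. Put $q(Y)=\dim H^1(Y,\mathcal O_Y)$, and let $A$ be the Albanese variety of $Y$, dual to $\operatorname{Pic}^0Y$.

**Theorem 1.2.5.** *If $B$ is irreducible and has an involutive covering with $q(Y)>0$, then $\mu(B)\ge d^2/2$. This bound is attained in every even degree $d\ge6$. If it is attained, then*

1. *$B$ has singular points of type $\mathbf A$ only, and $Y$ is smooth;*
2. *each $g\in c$ acts on $A$ as a reflection;*
3. *the curve fixed by $g$ is a union of smooth fibers of a fibration of $Y$ over an elliptic curve.*

These results do not amount to an analogue of Degtyarev's conjecture in all degrees. They produce infinite groups in the cases of equality, but they do not decide whether $\pi_1(\mathbb P^2\smallsetminus B)$ is finite in general.

### 1.3. Earlier work

The idea of studying the self-intersections of the components of $\pi^{-1}(B)$ is due to Nori [N]. He proved that an irreducible curve with $\delta$ nodes, $\kappa$ cusps and no other singularities has abelian group if $2\delta+6\kappa<d^2$. Kulikov [K] applied the Hodge index theorem to ramification curves in his work on Chisini's conjecture. The proof of Theorem 1.2.1 follows these lines.

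The groups of generic curves of torus type were found by Zariski [Z1] and Oka [O], and Shimada [S] treated pull-backs of weighted homogeneous hypersurfaces. Theorem 1.2.3 is proved by similar, standard means. Reflection groups also govern the Galois self-coverings of projective spaces, see Luo and Zhang [LZ]. The point of Theorem 1.2.2 is that nothing is assumed about $Y$ or $G$: the representation $V$ and the equation of $B$ are both recovered from a single numerical equality.

## 2. The inequality

### 2.1. The settings

Fix an involutive covering, and let $H$ be the pull-back of a line. For $g\in c$, let $R_g\subset Y$ be the reduced curve fixed pointwise by $g$, and put $R=\sum_gR_g$. One has $h(R_g)=R_{hgh^{-1}}$ and $\pi^*B=2R$.

We use Mumford's rational pull-backs and intersection numbers on the normal surface $Y$. The Hodge index theorem holds for them. For $g\in c_j$, put $e_g=d_j/2n_j$. Then
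$$H^2=|G|,\qquad R_g\cdot H=e_g|G|,\qquad R\equiv\tfrac d2H,\qquad K_Y\equiv\bigl(\tfrac d2-3\bigr)H.\tag{2.1}$$

For a singular point $P\in B$, let $W_P$ be the local fundamental group of the complement modulo the squares of the meridians. If $P$ is of type $\mathbf A_{p-1}$, then $W_P$ is the dihedral group of order $2p$, and the germ of $B$ is its discriminant.

We call $P$ *plain* if it is of type $\mathbf A$ and the reflections of $W_P$ have distinct images in $G$. In this case $W_P\to G$ is injective. Hence, at each point over $P$, the surface $Y$ is smooth, and the curves $R_g$ through that point are smooth and pairwise transversal.

### 2.2. The self-intersections

**Proposition 2.2.1.** *One has*
$$\frac2{|G|}\sum_{g\in c}R_g^2\ \ge\ \frac{d^2}2-\mu(B),$$
*with equality if and only if all singular points of $B$ are plain.*

*Proof.* Let $\nu\colon\tilde Y\to Y$ be a resolution which modifies precisely the points over $\operatorname{Sing}B$. Choose it so that the strict transform $\tilde R$ is smooth and, together with the exceptional curves $E_i$, has simple normal crossings. Write
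$$\nu^*(K_Y+R_g)=K_{\tilde Y}+\tilde R_g+\sum\nolimits_ia_{g,i}E_i.\tag{2.2}$$
For a point $x\in\tilde R_g\cap E_i$, put $a_x=a_{g,i}$. This is the coefficient of the different of $R_g$ at $x$. By adjunction,
$$K_Y\cdot R+\sum_gR_g^2=\deg K_{\tilde R}+\sum_xa_x.$$

The map from $\tilde R$ to the normalization of $B$ has degree $|G|/2$ and is unramified over the smooth part of $B$. Let $s$ be the number of singular points of $B$. Recall Milnor's formula $\mu_P=2\delta_P-r_P+1$, where $r_P$ is the number of branches. It shows that the smooth part of $B$ has Euler characteristic $-(d^2-3d-\mu(B)+s)$. Therefore
$$\deg K_{\tilde R}+\sum_x1=\frac{|G|}2\bigl(d^2-3d-\mu(B)+s\bigr).$$
In view of (2.1), we obtain
$$\frac2{|G|}\sum_gR_g^2=\frac{d^2}2-\mu(B)+\sum_P\eta_P,\qquad \eta_P:=1-\frac2{|G|}\sum_{x\text{ over }P}(1-a_x).$$
It remains to show that $\eta_P\ge0$, with equality exactly for the plain points. Let $y\in Y$ be a point over $P$.

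*Assume that $Y$ is not log terminal at $y$.* Then, for each $g$, some exceptional curve over $y$ has coefficient at least $1$ in (2.2). By the connectedness theorem [KM, Theorem 5.48], the union of the curves with coefficient at least $1$ meets $\nu^{-1}(y)$ in a connected set. This union contains $\tilde R_g$. Hence each point of $\tilde R_g$ over $y$ lies on an exceptional curve with coefficient at least $1$. Thus $a_x\ge1$ for all $x$ over $P$, and $\eta_P\ge1$.

*Assume that $Y$ is log terminal at $y$.* Then $(Y,y)=\mathbb C^2/K$, where $K$ is a finite group acting freely outside the origin. The composite $(\mathbb C^2,0)\to(\mathbb P^2,P)$ is the Galois covering with group $W_P$. Thus $W_P$ is a finite reflection group, all its reflections have order two, and $K=\ker(W_P\to G)$.

For a mirror $M$ of $W_P$, let $m_M\ge1$ be the number of mirrors whose reflections have the same image $g\in G$ as that of $M$. The preimage of $R_g$ in $\mathbb C^2$ is the union of these $m_M$ lines, and its different on $M$ has coefficient $m_M-1$. Let $K_M\subset K$ be the stabilizer of $M$. The map $M\to\tilde R_g$ has ramification index $|K_M|$ at the origin, and the log canonical divisors pull back to each other. So at the image point $x$ one has
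$$1-a_x=\frac{2-m_M}{|K_M|}.$$
The points $x$ over $y$ correspond to the $K$-orbits of mirrors, and there are $|G|\,|K|/|W_P|$ points $y$ over $P$. Hence
$$\eta_P=1-\frac2{|W_P|}\sum_M(2-m_M).$$

Reflections have determinant $-1$, so there are at most $|W_P|/2$ mirrors. Therefore $\eta_P\ge0$. Equality holds if and only if all $m_M=1$ and every element of determinant $-1$ is a reflection. The latter condition implies that a reflection inverts the group $W_P\cap SL_2$. This group is then abelian, hence cyclic, and so $W_P$ is dihedral and $P$ is of type $\mathbf A$. Conversely, dihedral groups satisfy the condition. Thus $\eta_P=0$ exactly when $P$ is plain. ∎

### 2.3. Proof of Theorem 1.2.1

By (2.1) and the Hodge index theorem, $R_g^2\le e_g^2|G|$, with equality if and only if $R_g\equiv e_gH$. Since $\sum_ge_g^2=\frac14\sum_jd_j^2/n_j$, the theorem follows from Proposition 2.2.1. ∎

The proof also gives the following criterion.

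**Corollary 2.3.1.** *A covering is minimizing if and only if all singular points of $B$ are plain and $R_g\equiv e_gH$ for all $g\in c$.* ∎

### 2.4. The irregularity

Let $a\colon Y\to A$ be the Albanese morphism. The group $G$ acts on $A$ by affine automorphisms, and $a$ is equivariant. For $g\in c$, the morphism
$$b_g=a-a\circ g\colon Y\to A$$
maps $R_g$ to the origin. Let $\theta_g$ be the pull-back of an ample class under $b_g$. It is nef, and $\theta_g\cdot R_g=0$.

**Lemma 2.4.1.** *If $q(Y)>0$, then there is an element $g\in c$ with $\theta_g\not\equiv0$ and $R_g^2\le0$.*

*Proof.* If all the $b_g$ were constant, they would be zero. Then $a$ would factor through $Y/G=\mathbb P^2$ and so would be constant. Hence $\theta_g\not\equiv0$ for some $g$. The Hodge index theorem then gives $R_g^2\le0$. ∎

## 3. The fundamental groups

### 3.1. Transversal maps

Let $W$ be an admissible group. For $v\in V$, let $W_v$ be its stabilizer and $X_v\subset V$ the subspace fixed by $W_v$. Put $U_v=V/X_v$. By Steinberg's theorem, $W_v$ is generated by the reflections that fix $v$. Near the image of $v$, one has
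$$V/W\cong X_v\times(U_v/W_v),\tag{3.1}$$
and the stratum is $X_v\times0$. Thus $F$ is transversal at a point $x$, with $F(x)$ the image of $v$, if and only if its composite with the projection to $U_v/W_v$ is a submersion at $x$.

The preimage of a stratum under $F$ is $\mathbb C^*$-invariant. Hence, outside the origin, a transversal map meets only strata of codimension at most two. It follows that $B_F$ is reduced and that its singularities are discriminants of dihedral groups, that is, points of type $\mathbf A$.

### 3.2. Proof of Theorem 1.2.3

By (3.1) and the compactness of $\mathbb P^2$, the transversal maps form a Zariski open subset of the vector space of all maps $F$ of the given degrees. Over this subset, the family of pairs $(\mathbb P^2,B_F)$ is locally analytically trivial. Let $\hat B_F\subset\mathbb C^3$ be the cone over $B_F$. We shall find one transversal map for which
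$$F_*\colon\pi_1(\mathbb C^3\smallsetminus\hat B_F)\to\operatorname{Br}(W)\tag{3.2}$$
is an isomorphism. By continuity, (3.2) is then an isomorphism for all transversal maps.

Consider the map $\Psi\colon\mathbb C^{3\ell}\to\mathbb C^\ell$ with components $x_{i1}^{k_i}+x_{i2}^{k_i}+x_{i3}^{k_i}$. Its general fiber is a product of affine Fermat surfaces, so it is connected and simply connected. Its critical locus has codimension at least three, and each fiber contains a noncritical point.

We use [N, Lemma 1.5]. It applies to a dominant morphism $X\to T$ of smooth connected varieties whose general fiber $X_t$ is connected and all of whose fibers contain a noncritical point. It states that the sequence
$$\pi_1(X_t)\to\pi_1(X)\to\pi_1(T)\to1$$
is exact. Hence $\Psi$ identifies the group of the complement of $\{\Delta\circ\Psi=0\}$ with $\operatorname{Br}(W)$.

Let $F$ be the restriction of $\Psi$ to a generic three-dimensional linear subspace. Outside the origin, this subspace misses the critical locus and is transversal to the preimages of the strata. So $F$ is transversal. By Zariski's hyperplane section theorem [Z2], the restriction does not change the fundamental group of the complement. This proves that (3.2) is an isomorphism.

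Finally, $\pi_1(\mathbb P^2\smallsetminus B_F)$ is the quotient of $\pi_1(\mathbb C^3\smallsetminus\hat B_F)$ by the class of the loop $t\mapsto\exp(2\pi it)x$. The map $F$ takes this loop to $\beta_e$. ∎

**Remark 3.2.1.** The isomorphism (3.2) takes meridians to meridians. The kernel of $\operatorname{Br}(W)\to W$ is the fundamental group of the complement of the mirrors in $V$, so it is normally generated by the squares of the meridians. Hence the quotient of $\pi_1(\mathbb C^3\smallsetminus\hat B_F)$ by the squares of the meridians is $W$, and the meridians map to the reflections.

## 4. The classification

In Subsections 4.1–4.3 we fix a minimizing covering. By Corollary 2.3.1, the surface $Y$ and the curves $R_g$ are smooth, and $R_g\equiv e_gH$.

### 4.1. The equations of the ramification curves

Since $R_g^2>0$ for all $g$, Lemma 2.4.1 gives $q(Y)=0$. Numerically trivial divisors on $Y$ are therefore torsion. So there is an integer $N>0$ such that $Ne_g\in\mathbb Z$ and $NR_g\sim Ne_gH$ for all $g$.

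Let $S=\bigoplus_kH^0(Y,kH)$ and $\hat Y=\operatorname{Spec}S$. This is a normal cone, smooth outside the vertex, and $\hat Y/G=\mathbb C^3$. Choose $t_g\in S$ of degree $Ne_g$ with divisor $NR_g$. The group $G$ permutes the $t_g$ up to constant factors.

Adjoin roots $s_g=t_g^{1/N}$ to the function field of $\hat Y$, and let $Z=\operatorname{Spec}S'$ be the normalization of $\hat Y$ in the resulting field. Then $Z\to\mathbb C^3$ is a Galois covering. Denote its group by $\hat G$. The map $Z\to\hat Y$ is étale outside the vertex, since each $t_g$ is locally a unit times an $N$-th power there. The divisor $Z_g$ of $s_g$ is the reduced preimage of the cone over $R_g$.

The ring $S'$ is graded, with $\deg s_g=e_g$. To see this, let $\lambda\in\mathbb C^*$ act on the algebra $S[T_g]/(T_g^N-t_g)$ by $\lambda^{Nk}$ on the degree $k$ part of $S$ and by $\lambda^{Ne_g}$ on $T_g$. Since $\mathbb C^*$ is connected, this action preserves each irreducible component of the spectrum, lifts to $Z$, and commutes with $\hat G$. As $S'$ is a domain integral over $S$, its degrees are nonnegative and its elements of degree zero are constants. Let $o\in Z$ be the vertex.

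**Lemma 4.1.1.** *Each divisor $Z_g$ is irreducible.*

*Proof.* It is the cone over an ample divisor on the normal projective surface $\operatorname{Proj}S'$, so $Z_g\smallsetminus o$ is connected. It is also smooth, being étale over the punctured cone over $R_g$. ∎

Hence there is a unique involution $\hat g\in\hat G$ that fixes $Z_g$ pointwise, and $\hat gs_g=-s_g$. The group $\hat G$ permutes the divisors $Z_g$, and so the lines $\mathbb Cs_g$, through the conjugation action of $G$ on $c$. The involutions $\hat g$ generate $\hat G$, because $\mathbb C^3$ has no nontrivial connected coverings unramified in codimension one.

### 4.2. The reflection group

**Lemma 4.2.1.** *For all $g,h\in c$, one has $\hat gs_h-s_h\in\mathbb Cs_g$. If this difference is nonzero, then $e_g=e_h$.*

*Proof.* We may assume that $g\ne h$ and that the difference is nonzero. It is homogeneous of degree $e_h$ and vanishes on $Z_g$. Since $S'$ is normal, it equals $us_g$ with $u\in S'$ of degree $e_h-e_g$. Hence $e_h\ge e_g$.

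The function $s_h$ does not vanish on $Z_g$, so $\hat gs_h$ is not proportional to $s_h$. This means that $g$ and $h$ do not commute. Then $\hat hs_g\ne s_g$, and the same argument gives $e_g\ge e_h$. Thus $u$ has degree zero and is a constant. ∎

Let $V^*\subset S'$ be the linear span of the $s_g$, let $V$ be its dual, and let $W$ be the image of $\hat G$ in $GL(V)$. By Lemma 4.2.1, each $\hat g$ acts on $V$ as a reflection with mirror $\{s_g=0\}$. These mirrors are pairwise distinct, and their intersection is zero.

The elements $\hat g$ give all the reflections of $W$. Indeed, the product of the equations of the mirrors in one $W$-orbit is a semi-invariant. A reflection multiplies it by its nontrivial eigenvalue on $V^*$ if its mirror is in the orbit, and fixes it otherwise. Since the $\hat g$ generate $W$, this nontrivial character takes only the values $\pm1$, and it is nontrivial on some $\hat g$. Hence the orbit consists of mirrors $\{s_g=0\}$, and the reflections in these mirrors have order two.

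By Lemma 4.2.1, the degree $e_g$ is constant on each irreducible factor of $W$. The element $\exp(2\pi i/N)\in\mathbb C^*$ acts trivially on $S$, so it lies in the kernel of $\hat G\to G$. It multiplies $s_g$ by $\exp(2\pi ie_g)$. Hence the numbers $e_g$ form a weight $e$.

The inclusion $V^*\subset S'$ defines an equivariant map $\Phi\colon Z\to V$. It descends to a map $F\colon\mathbb C^3\to V/W$ given by forms of degrees $k_i$. One has $\Delta\circ F=\prod_gs_g^2$, which is a reduced equation of $B$.

### 4.3. Transversality

**Lemma 4.3.1.** *The map $F$ is transversal, and the group $W$ is admissible.*

*Proof.* Let $y\in Z\smallsetminus o$ and $v=\Phi(y)$. The germ of $Z\to\mathbb C^3$ at $y$ is the product of a germ of $Y\to\mathbb P^2$ with a line. All singular points of $B$ are plain, so the stabilizer $\hat G_y$ is trivial, of order two, or dihedral. Its reflections are the elements $\hat g$ with $s_g(y)=0$. By Steinberg's theorem, $W_v$ is the image of $\hat G_y$.

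Choose $\rho\le2$ reflections that generate $\hat G_y$. The corresponding functions $s_g$ have independent differentials at $y$. By Lemma 4.2.1, their span is $\hat G_y$-invariant. Each reflection of $\hat G_y$ is conjugate to one of the chosen generators, so this span contains all the $s_g$ that vanish at $y$. Hence the span is $U_v^*$.

The fixed locus of $\hat G_y$ has codimension $\rho$, so the $\rho$ chosen functions can be completed to local coordinates by invariant functions. Thus $\hat G_y=W_v$, and locally $Z=U_v\times\mathbb C^{3-\rho}$, with the trivial action on the second factor. Passing to the quotient, we see that the map $\mathbb C^3\to U_v/W_v$ induced by $F$ is a projection. Hence $F$ is transversal.

Any two of the ample curves $R_g$, $R_h$ meet. For a point $y\in Z_g\cap Z_h$ other than $o$, the space $X_v$ has codimension two, so it is the intersection of the two mirrors. Its stabilizer $W_v$ is generated by two reflections. Hence $W$ is admissible. ∎

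### 4.4. Proof of Theorem 1.2.2

For a minimizing covering, we have shown that $B=B_F$ is of type $(W,e)$. By Remark 3.2.1, the surjection $\hat G\to W$ is an isomorphism. Let $C$ be the kernel of $W=\hat G\to G$. It contains $\varepsilon$. The reflections $\hat g$ have distinct nontrivial images $g\in G$, so $C$ commutes with all of them and is central. This proves (1) and (2).

Conversely, assume (1) and (2). The singular points of $B_F$ are of type $\mathbf A$, and the reflections of their local groups are distinct reflections of $W$. So these points are plain.

Let $g\in c$, and let $\alpha$ be the equation of the mirror of the unique reflection that maps to $g$. Let $l$ be a linear form on $\mathbb C^3$. For sufficiently divisible $N$, the function $\alpha^N/l^{Ne_a}$ on $\mathbb C^3\times_{V/W}V$ descends to $Y$; here $e_a=\deg\alpha$. By transversality, its divisor is $N(R_g-e_aH)$. Hence $R_g\equiv e_aH$, and (2.1) gives $e_a=e_g$. The covering is minimizing by Corollary 2.3.1. ∎

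### 4.5. The list

*Proof of Corollary 1.2.4.* Abelianizing (3.2), we see that $B_F$ is irreducible if and only if the reflections of $W$ form a single conjugacy class. In this case $W$ is irreducible, and $B_F$ is singular if and only if $W$ has rank at least two. The admissible groups with these properties are those in the statement.

The weights of such a group are the numbers $k/|Z(W)|$. Condition (2) of Theorem 1.2.2 holds for every central subgroup containing $\varepsilon$. Indeed, in rank at least three, distinct reflections are not proportional, and in rank two the center is trivial. Hence the families of Theorem 1.2.3 for these pairs $(W,e)$ consist of minimizing curves, and they contain all singular irreducible minimizing curves.

The property of being minimizing is preserved by equisingular deformations. By Remark 3.2.1, so is the abstract group $W$ together with its set of reflections. The groups in the list are distinguished by three numbers: the order, the number of reflections, and the least number of generating reflections, which is the rank. The weight is then determined by $d=2ne$. Hence each family is a whole deformation class, and distinct pairs $(W,k)$ give distinct classes.

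Finally, $W$ has three mirrors through a common subspace of codimension two. The ratio of two of their equations maps the complement of the mirrors to a thrice punctured projective line. The induced map of fundamental groups is onto, and it kills those powers of $\beta_e$ that lie in the pure braid group. So the image of the pure braid group in $\operatorname{Br}(W)/\langle\beta_e\rangle$, which has finite index, maps onto a free group of rank two. ∎

The singularities of these curves are easily counted. Let $N_p$ be the number of codimension two subspaces of $V$ that lie in exactly $p\ge2$ mirrors. Each of them contributes $R_g\cdot R_h=e^2|G|$ points of $Y$, with stabilizers of order $2p$. Hence $B$ has $2pN_pe^2$ points of type $\mathbf A_{p-1}$.

For $W=G(p,p,\ell)$, including $S_\ell$ as the case $p=1$, one has $e=k/\gcd(p,\ell)$ and $d=p\ell(\ell-1)e$. The set of singularities is
$$de\,\Bigl(\mathbf A_{p-1}\oplus p(\ell-2)\,\mathbf A_2\oplus\tfrac12p(\ell-2)(\ell-3)\,\mathbf A_1\Bigr),$$
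where $\mathbf A_0$ is to be omitted. For the remaining groups, the numbers $N_p$ are tabulated in [OT, Appendix C]. They give Table 1, in which each set of singularities is to be taken $k^2$ times.

**Table 1.** The exceptional irreducible minimizing curves.

| $W$ | $n$ | $d$ | Set of singularities |
|---|---|---|---|
| $H_3$ | 15 | $15k$ | $15\mathbf A_4\oplus15\mathbf A_2\oplus15\mathbf A_1$ |
| $G_{24}$ | 21 | $21k$ | $42\mathbf A_3\oplus42\mathbf A_2$ |
| $G_{27}$ | 45 | $15k$ | $10\mathbf A_4\oplus10\mathbf A_3\oplus20\mathbf A_2$ |
| $G_{29}$ | 40 | $20k$ | $15\mathbf A_3\oplus60\mathbf A_2\oplus30\mathbf A_1$ |
| $H_4$ | 60 | $60k$ | $180\mathbf A_4\oplus300\mathbf A_2\oplus450\mathbf A_1$ |
| $G_{33}$ | 45 | $45k$ | $360\mathbf A_2\oplus270\mathbf A_1$ |
| $G_{34}$ | 126 | $42k$ | $280\mathbf A_2\oplus315\mathbf A_1$ |
| $E_6$ | 36 | $72k$ | $720\mathbf A_2\oplus1080\mathbf A_1$ |
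| $E_7$ | 63 | $63k$ | $504\mathbf A_2\oplus945\mathbf A_1$ |
| $E_8$ | 120 | $120k$ | $1680\mathbf A_2\oplus3780\mathbf A_1$ |

## 5. Irregular coverings

### 5.1. The bound

In this section we prove Theorem 1.2.5. Since $B$ is irreducible, the curves $R_g$ are all conjugate. Lemma 2.4.1 gives $\theta_g\not\equiv0$ and $R_g^2\le0$ for all $g$. Proposition 2.2.1 then gives $\mu(B)\ge d^2/2$.

To see that the bound is attained, take a generic plane curve $\Gamma$ of geometric genus one and degree $m\ge3$, and let $B$ be its dual. By the Plücker formulas, $B$ has degree $d=2m$, with $3m$ cusps and $2m(m-3)$ nodes. So $\mu(B)=d^2/2$. Ordering the $m$ points in which a line meets $\Gamma$ defines an involutive $S_m$-covering branched along $B$. This covering maps onto the normalization of $\Gamma$, so it is irregular.

### 5.2. The case of equality

Assume that $\mu(B)=d^2/2$. By Proposition 2.2.1, one has $R_g^2=0$, and all singular points are plain. This proves (1).

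By the Hodge index theorem, $\theta_g$ is proportional to $R_g$, and so $\theta_g^2=0$. Hence the image of $b_g$ is a curve. Let $\phi_g\colon Y\to C_g$ be its Stein factorization. The curve $C_g$ has positive genus, and $G$ permutes the fibrations $\phi_g$ transitively. The curve $R_g$ is smooth, lies in fibers of $\phi_g$, and has self-intersection zero. By Zariski's lemma, each of its components is the support of a whole fiber.

*The curves $C_g$ are elliptic.* Suppose that their genus is at least two, and let $g,h\in c$. If $\phi_h$ is constant on the fibers of $\phi_g$, then the two fibrations coincide, and $g$ preserves this fibration. Otherwise, consider the map
$$(\phi_h,\phi_h\circ g)\colon Y\to C_h\times C_h.$$
It takes a fiber of $\phi_g$ supported on $R_g$ onto the diagonal. The diagonal has negative self-intersection, so its pull-back has negative degree on every fiber of $\phi_g$. The general fiber is therefore mapped to the diagonal, and $\phi_h\circ g=\phi_h$.

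In both cases $g$ preserves the fibration $\phi_h$. By transitivity, all the fibrations coincide. Then $R$ lies in fibers, which contradicts $R^2>0$. Thus the curves $C_g$ are elliptic.

It follows that $b_g(Y)$ is an elliptic curve through the origin. Since $a(Y)$ generates $A$, this curve is the image of the map $x\mapsto x-g(x)$ on $A$. Hence $g$ acts on $A$ as a reflection, which proves (2).

It remains to show that the fibers supported on $R_g$ are reduced. All components of $R$ are conjugate, so these fibers have a common multiplicity $m$. An irreducible nodal curve has $\mu<d^2/2$. Hence $B$ has a point of type $\mathbf A_{p-1}$ with $p\ge3$. Let $y\in Y$ be a point over it, and let $g,h$ be noncommuting reflections in the stabilizer of $y$.

Use flat coordinates on $A$ centered at $a(y)$. Let $\alpha_g$, $\alpha_h$, $\alpha_{hgh}$ be the linear forms that define the mirrors of $g$, $h$, $hgh$ through this point. They are linearly dependent, because $\alpha_g\circ h-\alpha_g\in\mathbb C\alpha_h$. Their pull-backs to $Y$ vanish to order $m$ along $R_g$, $R_h$, $R_{hgh}$, respectively, and nowhere else near $y$. The leading terms of these pull-backs at $y$ are thus the $m$-th powers of three pairwise independent linear forms in two variables. Such powers are linearly independent if $m\ge2$. Hence $m=1$, which proves (3). ∎
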